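\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\calf}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\bar\partial}
\newcommand{\step}[1]{\medskip\noindent\textsl{#1}\ }
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Imm}{Im}

\title[Extension of K\"ahler families]{A Thullen-type Extension Theorem for K\"ahler Families of Projective Manifolds}
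\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a family of projective manifolds over a Thullen-type domain extends, up to bimeromorphic equivalence, as soon as its total space is K\"ahler. No bound on the volume or on the degenerate fibres is assumed, and the added fibres may be forced to be non-algebraic. If the K\"ahler class is integral, the family extends biholomorphically.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $Y$ be a proper analytic subset of a connected complex manifold $X$. An open set $G\supset X\setminus Y$ is a \emph{Thullen-type domain} if it meets each branch of $Y$ of codimension one. The basic example is a punctured ball of dimension at least two. Many objects living on $G$ extend to $X$. Here we extend complex manifolds which are fibred over $G$. No ambient space is given, so the missing compact fibres have to be constructed.

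A \emph{family} over a connected manifold $M$ is a proper holomorphic map $h:W\to M$ from a reduced space, all of whose irreducible components are mapped onto $M$. We write $W_U=h^{-1}(U)$. For smooth $W$ the morphism $h$ is called \emph{K\"ahler} if some closed real $(1,1)$-form on $W$ is positive on $\ker dh$. The word \emph{general} means outside a countable union of nowhere dense analytic sets.

\begin{mainthm}\label{main}
Let $G\subset X$ be a Thullen-type domain, $Z$ a connected K\"ahler manifold and $f:Z\to G$ a family whose general fibre is projective. Then over every domain $X_0\Subset X$ there is a family $\wt f:\wt Z\to X_0$, with $\wt Z$ smooth and $\wt f$ K\"ahler, which is bimeromorphic to $Z$ over $G\cap X_0$. The K\"ahler form of $Z$ extends to $\wt Z$ as a closed positive current. If $G\cap X_0$ is a Thullen-type domain in $X_0$, then $\wt Z$ is unique up to a bimeromorphic map over $X_0$.
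\end{mainthm}

If the K\"ahler form is the curvature of a line bundle, one need neither modify $Z$ nor shrink $X$.

\begin{mainthm}\label{hodge}
Let $f:Z\to G$ be a family with $Z$ smooth and connected, and let $L$ be an $f$-ample line bundle with a smooth metric of semi-positive curvature. Then there are a normal space $\wt Z$, a projective morphism $\wt f:\wt Z\to X$ and a line bundle $\wt L$ on $\wt Z$ such that $(\wt Z,\wt L)$ is isomorphic to $(Z,L)$ over $G$.
\end{mainthm}

For compact $X$ these are compactification theorems.

\begin{maincor}
Let $Y$ have codimension at least two in a compact K\"ahler manifold $X$, and let $Z\to X\setminus Y$ be a family with $Z$ smooth and connected. If $Z$ is K\"ahler with projective general fibre, then $Z$ is bimeromorphic to a Zariski open subset of a compact K\"ahler manifold. If $X$ is projective and $Z$ has a positive line bundle, then $Z$ is quasi-projective.
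\end{maincor}

Thullen-type extension is classical for meromorphic functions and hypersurfaces \cite{Si4}. Siu proved it for closed positive currents \cite{Si2} and for meromorphic maps into compact K\"ahler manifolds \cite{Si3}. For finite covers, that is for families of relative dimension zero, it follows from the Grauert--Remmert theorem, see \cite{Lav}. Shiffman \cite{Sh} extended semi-positive line bundles across codimension two. The theorem for Nakano semi-positive vector bundles $E$ was announced by Siu \cite{Si1} and proved in all dimensions by Del\'ecluse and Ivashkovych \cite{DI}. Its existence statement is the case $Z=\pp(E)$, $L=\calo(1)$ of Theorem \ref{hodge}, the extension being $(\wt f_*\wt L)^{**}$.

Theorem \ref{main} fails without the K\"ahler assumption, already for $\pp^1$-bundles, and its conclusion cannot be made biholomorphic. It also cannot be proved just by producing sections, as one does for bundles: all meromorphic functions on $Z$ may come from $G$. Examples are given in Subsection \ref{examples}. The theorem remains true for iterated fibrations with Moishezon fibres (Remark \ref{tower}). We do not settle the case of arbitrary K\"ahler fibres, such as tori or K3 surfaces of algebraic dimension zero.

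\subsection{Main steps of the proof}
We extend larger and larger quotients $B$ of $Z$, starting from $B=X$.

\smallskip\noindent\textbf{1.} The open set $B_G$ need not be a Thullen-type domain in $B$, because it may miss whole divisors. In Section 2 we show that currents and horizontal subvarieties extend from it nevertheless.

\smallskip\noindent\textbf{2.} In Section 3 we extend semi-positive direct images whose curvature has finite mass. The $\dbar$-argument is a variant of that of \cite{Si1,DI}, combined with Nadel's proof of the coherence of multiplier ideals. It gives Theorem \ref{hodge}. When the fibres have no holomorphic $1$-forms, we reach this situation by transferring the K\"ahler form to a family of linear systems.

\smallskip\noindent\textbf{3.} Otherwise we extend a multiple of the Albanese torsor. The K\"ahler form gives it a flat structure, whose class lies in a compact Lie group. Some multiple of the torsor is therefore a \emph{small} twist of a projective family. The twist extends by the decomposition theorem, and it is K\"ahler because it is small. The description of torus fibrations by twists goes back to Kodaira; for its relation to K\"ahler classes see \cite{CHL}.

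\section{Extension in K\"ahler fibre spaces}

\subsection{Conventions and known results}
We normalize $dd^c\log|t|^2=[t=0]$. A proper morphism is \emph{locally K\"ahler} if the preimages of small balls are K\"ahler. For K\"ahler morphisms of singular spaces see \cite{Fu,Va}. Over relatively compact parts of the base, projective morphisms are K\"ahler, and K\"ahler morphisms are stable under composition, fibre products, passage to subspaces and quotients by finite groups. The last fact is obtained by Richberg smoothing of the descended potentials, as in \cite{Va}. We use resolution of singularities freely, together with the following results.

\begin{itemize}
\item[(A)] \cite[Theorem 1]{Si2} A closed positive $(1,1)$-current on a Thullen-type domain extends as a closed positive current. By the Skoda--El Mir theorem, a closed positive $(1,1)$-current defined off a hypersurface therefore extends if it has finite mass near one point of each branch.
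\item[(B)] \cite{Iv1,Iv2} A meromorphic map from a Hartogs figure to a disk-convex (for instance holomorphically convex) K\"ahler manifold extends meromorphically to the polydisc.
\item[(C)] \cite{Fu,Va} The cycle space of a K\"ahler space $W$ is K\"ahler. If $W\to M$ is proper, the irreducible components of the relative cycle space are proper over $M$.
\item[(D)] \cite{BP,PT}, \cite[Theorem 21.1]{HPS} Let $p:P\to M$ be a projective surjection of connected manifolds and $(L,h)$ a line bundle with a singular metric of semi-positive curvature. The fibrewise $L^2$-metric on $\calf=p_*(K_{P/M}\otimes L\otimes\mathcal I(h))$ is semi-positively curved. In particular, if $\calf\ne0$, the induced metric on $\det\calf$ has psh weights, and the metric of $\calf$ is locally bounded below where $\calf$ is locally free.
\item[(E)] \cite{Sa1,Sa2} If $h:W\to M$ is a proper K\"ahler morphism of manifolds, then $Rh_*\rr$ is a direct sum of shifted intersection complexes.
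\end{itemize}

Call a domain $X'\Subset X$ \emph{admissible} if it is subanalytic and $G\cap X'$ is a Thullen-type domain in $X'$. Every compact set $K$ lies in such a domain. Indeed, cover $K\cap Y$ by finitely many small open sets in which $Y$ has finitely many branches, and join each of these branches of codimension one to $G$ by a path in $\operatorname{Reg}Y$. Take a subanalytic domain $\Subset X$ containing $K$, these open sets and the paths, and delete from it the branches of $Y$ of codimension one which miss $G$.

Fix an exhaustion $X_1\Subset X_2\Subset\cdots$ by admissible domains. \emph{Shrinking} $X$ means passing from $X_j$ to $X_{j-1}$. The number of shrinkings below is bounded in terms of $\dim Z$, so we can end with a domain containing $X_0$. Spaces which become disconnected are treated component by component.

\subsection{Extension of currents}

\begin{prop}\label{currents}
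Let $b:B\to X$ be a locally K\"ahler family with $B$ smooth and connected. Every closed positive $(1,1)$-current $T$ on $B_G$ extends to a closed positive current on $B$. Every hypersurface of $B_G$ is contained in a hypersurface of $B$.
\end{prop}

\begin{proof}
The second assertion follows from the first and Bishop's theorem. Let $E$ be the union of the divisorial components of $b^{-1}(Y)$ which miss $B_G$. By (A), $T$ extends to $B\setminus E$, and it suffices to bound its mass near one point of each component $E_1$ of $E$. The analytic set $A=b(E)$ lies in $Y\setminus G$, so it has codimension at least two.

Replace $X$ by a small ball centred on $b(E_1)$, let $\beta$ be a K\"ahler form on $B$, and put $n=\dim X$, $e=\dim B-n$. The current $R=b_*(T\wedge\beta^e)$ on $X\setminus A$ is closed and positive of bidegree $(1,1)$. By (A), $R=dd^cu$ with $u$ psh on $X$.

By the flattening theorem \cite{Hi} there is a smooth modification $\pi:M\to X$ such that $\pi^{-1}\circ b$ sends $E_1$ onto a divisor. Near a general point of $E_1$ this map is holomorphic and has the form
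\[
(t,y,w)\longmapsto(t^m,y),\qquad y\in\cc^{n-1},\quad w\in\cc^e,\quad E_1=\{t=0\}.
\]
The current $\pi^*R=dd^c(u\circ\pi)$ has locally finite mass. Hence $T\wedge\beta^e\wedge(dd^c|y|^2)^{n-1}$, and with it the coefficient $T_{t\bar t}$, has finite mass near our point.

Put $z=(y,w)$ and let $\chi(z)\ge0$ be a test function. Consider the positive measure $\mu=\int\chi\sum_kT_{z_k\bar z_k}\,dV(z)$ on the punctured $t$-disc. Since $T$ is closed,
\[
\partial_t\partial_{\bar t}\,\mu=\int\Big(\sum_k\chi_{z_k\bar z_k}\Big)T_{t\bar t}\,dV(z).
\]
The right side is a finite signed measure. So $\mu$ is the sum of an integrable logarithmic potential and a harmonic function on the punctured disc, whose circle means are $c_1+c_2\log|t|$. Therefore $\mu$ has finite mass near $0$, and so has the trace of $T$.
\end{proof}

\subsection{Extension of subvarieties and of meromorphic maps}

\begin{prop}\label{subvar}
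Let $h:W\to X$ be proper and locally K\"ahler.
\begin{itemize}
\item[(i)] An irreducible analytic set $C\subset W_G$ with $h(C)=G$ has analytic closure in $W$.
\item[(ii)] If $W$ is a family and $W'\to X$ is proper and locally K\"ahler, then every meromorphic map $W_G\dashrightarrow W'_G$ over $G$ extends meromorphically to $W$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X'\supset G$ be the largest open set over which $\overline C$ is analytic. Let $H\subset X'$ be a Hartogs figure whose envelope $\widehat H$ is relatively compact in a ball $U$ with $W_U$ K\"ahler. The general fibres of $\overline C$ define a meromorphic map from $H$ to the relative cycle space of $W_U$. The smallest analytic set containing its image is irreducible. By (C) it is K\"ahler and proper over $U$, so over a smaller ball its resolution is a holomorphically convex K\"ahler manifold.

By (B) the map extends to $\widehat H$. The corresponding cycles sweep out an analytic set which agrees with $C$ over the connected set $\widehat H\setminus Y$. Thus $\widehat H\subset X'$, and $X'$ is locally pseudoconvex. By Hartogs' theorem $X\setminus X'$ is then a union of branches of $Y$ of codimension one. It misses $G$, so it is empty. This proves (i). For (ii) apply (i) to the graph.
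\end{proof}

\subsection{Extension of cohomology classes}

\begin{lem}\label{topol}
Let $h:W\to M$ be a K\"ahler family with $W$ smooth and connected. Let $\iota$ be a holomorphic involution over $M$ which preserves each connected component of the general fibre. If $A\subset M$ is analytic of codimension at least two, then every $\iota$-anti-invariant class in $H^2(W_{M\setminus A},\rr)$ extends to an anti-invariant class on $W$.
\end{lem}

\begin{proof}
The anti-invariant part $\mathcal K$ of $Rh_*\rr$ is a direct summand. By (E) it is a sum of complexes $IC_C[-k]$, where $C\subset M$ is irreducible and $IC_C$ is generically a local system in degree $0$. As $\iota$ acts trivially on $h_*\rr$, we have $k\ge1$.

Suppose $C\ne M$. The Verdier dual summand of $Rh_*\rr$ has shift $k'=2(\dim W-\dim C)-k$. The general fibre over $C$ has dimension at most $\dim W-1-\dim C$, and $k'$ is at most twice this number. So $k\ge2$.

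The obstruction to extension lies in $H^3_A(M,\mathcal K)$. Summands with $C\subset A$ vanish on $M\setminus A$ and play no role. For the others the cosupport condition gives $H^j_A(M,IC_C)=0$ for $j\le\operatorname{codim}_C(A\cap C)$. This applies to $j=3-k$, both when $C=M$ and when $C\neq M$.
\end{proof}

\section{Direct images with semi-positive curvature}

\subsection{Coherence of the sheaf of $L^2$-sections}
Let $D$ be a proper analytic subset of a connected manifold $M$. Let $M'$ be obtained from $M\setminus D$ by finitely many successive removals of analytic sets of codimension at least two. Let $p:P\to M'$ be a family with $P$ smooth and connected, which admits a $p$-ample line bundle. Let $(L,h)$ be a line bundle on $P$ with a singular metric of curvature $\ge-p^*\theta$, where $\theta$ is a smooth form on $M$.

Put $\calf=p_*(K_{P/M'}\otimes L\otimes\mathcal I(h))$ and assume that its rank $r$ is positive. For open $U\subset M$ let $\wt\calf(U)$ consist of the sections of $\calf$ on $U\cap M'$ which are square integrable on $K\cap M'$ for each compact $K\subset U$.

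\begin{prop}\label{coherent}
If the curvature current of $\det\calf$ has locally finite mass in $M$, then $\wt\calf$ is a coherent extension of $\calf$ to $M$.
\end{prop}

\begin{proof}
Work in a small coordinate ball $U\subset\cc^n$. We may enlarge $D$ to a hypersurface $\{t=0\}$, where $t=t_1\cdots t_l$ is reduced and each $\{t_j=0\}$ is irreducible. This does not change $\wt\calf$, since $L^2$ holomorphic sections extend across analytic sets. After multiplying $h$ by $e^{-C|z|^2}$, its curvature is at least $p^*dd^c|z|^2$. Let $\mathcal H$ be the space of $L^2$-sections of $\calf$ on $U\cap M'$.

\step{Step 1. Approximation.}
For $x\in U$, $s\in\wt\calf_x$ and $k\ge1$ there is $s'\in\mathcal H$ such that
\begin{equation}\label{approx}
|s-s'|^2|z-x|^{-2k}\quad\text{is integrable near }x.
\end{equation}
To see this, remove hypersurfaces successively from $U\setminus D$ so as to obtain a Stein open subset of $M'$. Its preimage in $P$ is weakly pseudoconvex and K\"ahler. View $s$ as an $L$-valued top form, and let $\chi$ be a cut-off function on $U$ equal to $1$ near $x$. The form $\dbar\chi$ is bounded with respect to the curvature of $h$ and vanishes near $x$. By \cite[Th\'eor\`eme 5.1]{Dm} the equation $\dbar u=\dbar\chi\wedge s$ has a solution which is $L^2$ for $h|z-x|^{-2k}$. Then $s'=\chi s-u$ extends across the removed hypersurfaces and satisfies \eqref{approx}.

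If $\calf$ is locally free at $x\in M'$, then (D) and \eqref{approx} with $k=n$ give $s'(x)=s(x)$. So there are generically independent $s_1,\dots,s_r\in\mathcal H$.

\step{Step 2. A frame of the determinant.}
The curvature of $\det\calf$ extends to $U$ as a closed positive current $dd^c\varphi$. Multiplied by $e^{\varphi}$, the metric of $\det\calf$ becomes flat. The group $H_1(U\cap M',\zz)=H_1(U\setminus D,\zz)$ is generated by the meridians of the sets $\{t_j=0\}$. Hence a multivalued flat unit frame, multiplied by $\prod t_j^{-c_j}$ with suitable $c_j\in[0,1)$, is a single-valued frame $e$. Its norm $|e|^2=e^{-\varphi}\prod|t_j|^{-2c_j}$ is locally bounded below on $U$.

\step{Step 3. Coherence.}
For $s\in\wt\calf_x$ define $a_i(s)$ by $s_1\wedge\dots\wedge s\wedge\dots\wedge s_r=a_i(s)e$, with $s$ in the $i$-th place. Then $|a_i(s)|\le C|s|\prod_{j\ne i}|s_j|$. By H\"older's inequality $|a_i(s)|^{2/r}$ is integrable, so $t^ra_i(s)$ extends holomorphically. We obtain an injective morphism
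\[
\Psi=(t^ra_1,\dots,t^ra_r):\wt\calf\longrightarrow\calo_U^r .
\]
The subsheaf $\mathcal G\subset\calo_U^r$ generated by $\Psi(\mathcal H)$ is coherent by the strong Noetherian property. If \eqref{approx} holds, the same inequality shows that $|a_i(s-s')|^{2/r}|z-x|^{-2k/r}$ is integrable. Hence $\Psi(s-s')$ vanishes at $x$ to order greater than $k-nr$. Since $k$ is arbitrary, Krull's intersection theorem gives $\Psi(s)\in\mathcal G_x$. Thus $\wt\calf\simeq\mathcal G$.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}
Put $\calf_m=f_*(K_{Z/G}\otimes L^m)$ for large $m$. By (D) and (A) the curvature of $\det\calf_m$ has locally finite mass in $X$. Proposition \ref{coherent}, with $D=Y$, gives a coherent sheaf $\wt\calf_m$ on $X$. It equals $\calf_m$ on all of $G$, because $L^2$ holomorphic sections extend across $f^{-1}(Y)$.

By Takayama's theorem \cite{Ta}, $K_Z\otimes L^m$ is $f$-free for all $m\ge m_0$, where $m_0$ depends only on $\dim Z$. For $m>m_0$ it is therefore also $f$-ample. Take $m>m_0$ so large that it is very ample over some non-empty open subset of $G$. The resulting morphism
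\[
Z\longrightarrow W_G,\qquad W=\Proj\Sym\wt\calf_m\times_X\Proj\Sym\wt\calf_{m+1},
\]
is finite and bimeromorphic onto its image $C$. So $Z$ is the normalization of $C$. By Proposition \ref{subvar} the closure of $C$ in $W$ is analytic. Let $\wt Z$ be its normalization and $\wt L$ the pull-back of $\calo(-1,1)$. \qed

\section{Extension of K\"ahler families}

\subsection{Preparation of the family}\label{prep}
Modifications of a non-compact K\"ahler manifold need not be K\"ahler. We therefore use the following condition on a family $Z\to G$ with smooth total space.

\smallskip\noindent(K) \emph{The family is locally K\"ahler, and $Z$ carries a smooth closed semi-positive $(1,1)$-form $\omega$ which is positive on a dense open set.}

\smallskip\noindent It is inherited under locally projective, generically finite surjections $Z'\to Z$. We shall prove a relative form of Theorem \ref{main}.

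\begin{thm}\label{relative}
Let $b:B\to X$ be a K\"ahler family and let $Z\to G$ satisfy {\rm(K)}, with $B$ and $Z$ smooth and connected. Let $g:Z\dashrightarrow B_G$ be a dominant meromorphic map over $G$ with Moishezon general fibre. Then, after shrinking $X$, the family $Z$ is bimeromorphic to the restriction of a K\"ahler family over $X$.
\end{thm}

The proof is by induction on $d=\dim Z-\dim B$. Modify $Z$ so that $g$ is holomorphic. By Proposition \ref{currents} the divisorial part of its set of critical values lies in a hypersurface of $B$. After shrinking and blowing up we have a simple normal crossing divisor $D\supset b^{-1}(Y)$, with finitely many components, such that $g$ is a submersion over $S^\circ\subset S:=B\setminus D$, where $S\setminus S^\circ$ is analytic of codimension at least two in $S$. The group $\pi_1(S^\circ)=\pi_1(S)$ is finitely generated, since $S$ is a relatively compact subanalytic set in the space we had before shrinking.

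The Stein factorization of $g$ is \'etale over $S^\circ$. By the Grauert--Remmert theorem this cover extends uniquely to a normal finite cover of $B$. Replace $B$ by a resolution of that cover and repeat the preparation. Now the fibres $Z_s$ of $g$ are connected. This settles the case $d=0$, and we assume $d>0$. The number $v=\int_{Z_s}\omega^d$ is positive and independent of $s\in S^\circ$.

\begin{lem}\label{local}
There is a section $\lambda$ of $R^2g_*\zz$ on $S^\circ$ which is ample on the general fibre. For each component $D_k$ of $D$ meeting $B_G$ there is a polydisc $U_k\subset B_G$, with coordinates $(t,y)$, such that:
\begin{itemize}
\item[(i)] $U_k\cap D=U_k\cap D_k=\{t=0\}$ and $U_k^*:=U_k\setminus D\subset S^\circ$;
\item[(ii)] $g$ has a finite multisection over $U_k$;
\item[(iii)] some line bundle $L_k$ on $Z_{U_k}$ has a positive multiple of $\lambda$ as its class on the fibres over $U_k^*$.
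\end{itemize}
\end{lem}

\begin{proof}
A general fibre $Z_s$ is K\"ahler and Moishezon, hence projective. An ample class on it remains of type $(1,1)$ under parallel transport. It remains ample on general fibres, since their K\"ahler cones are invariant under parallel transport \cite[Theorem 0.9]{DP}. So its monodromy orbit consists of ample classes $\lambda'$ on $Z_s$.

The invariant class $\alpha=[\omega|_{Z_s}]$ is nef with $\alpha^d>0$. By \cite[Theorem 0.5]{DP}, $\alpha-\kappa$ is pseudo-effective for some K\"ahler class $\kappa$. Therefore $\lambda'\cdot\kappa^{d-1}\le\lambda'\cdot\alpha^{d-1}$, and the right side is constant on the orbit. The orbit is thus finite, and we let $\lambda$ be its sum.

A proper surjection from an irreducible space onto a polydisc has a finite multisection near some point of $\{t=0\}$. Indeed, on the normalization take a general point of a divisor dominating $\{t=0\}$. There the map has the form $(t,y,w)\mapsto(t^m,y)$, and we take $w=0$.

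Start from a small polydisc satisfying (i) and apply this remark to $g$. This gives (ii). Then apply it to an irreducible component of the relative cycle space which contains, over some open set, a family of effective divisors whose class is a multiple of $\lambda$. This component is proper by (C). The cycles along a multisection sweep out a divisor, which gives (iii).
\end{proof}

The set $S\cup\bigcup U_k$ is a Thullen-type domain in $B_G$. By (A) and Propositions \ref{currents} and \ref{subvar} we obtain two principles. In both, the object may at first be undefined on successively removed analytic subsets of $S$ of codimension at least two.
\begin{itemize}
\item[(P1)] A closed positive $(1,1)$-current on $S$ with locally finite mass in every $U_k$ extends to $B$.
\item[(P2)] Let $W\to B$ be proper and locally K\"ahler. A meromorphic map $Z_S\dashrightarrow W$ over $B$ which extends meromorphically to every $Z_{U_k}$ extends meromorphically to $Z$.
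\end{itemize}

Our aim is a proper K\"ahler morphism $W\to B$ and a meromorphic map $Z\dashrightarrow W$ over $B$ which is not constant on the general fibre of $g$. The construction depends on $q=h^1(Z_s,\calo)$. If $q>0$, we allow ourselves a finite Galois base change.

\subsection{The case of regular fibres}\label{regular}
Let $q=0$. Replace $\lambda$ and the $L_k$ by multiples, so that every $L_k$ has class $\lambda$, and $\lambda$ is very ample on the general fibre.

\step{Step 1. The family of linear systems.}
Over a small ball $O\subset S^\circ$ there is a line bundle $L$ of class $\lambda$. It is unique up to isomorphism, because $H^1(Z_O,\calo)=0$. The sheaf $E=g_*L$ is torsion free of rank $r\ge2$. Outside an analytic set of codimension at least two it is locally free and its fibres inject into $H^0(Z_s,L)$. For the latter, note that a section vanishing on the preimage of a smooth divisor is divisible by its equation.

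Let $S'\subset S^\circ$ be the complement of these sets. The bundles of lines in the sheaves $E$ glue to a $\pp^{r-1}$-bundle $p:P\to S'$. Locally $K_{P/S'}=\calo(-r)\otimes\det E^*$. Hence
\[
F:=p_*K_{P/S'}^{-1}=\Sym^rE^*\otimes\det E
\]
is a vector bundle on all of $S'$. Denote its rank by $R$. The $r$-th powers of the evaluation functionals define a meromorphic map $\Phi$ from $Z_{S'}$ to the bundle of lines in $F$. It embeds the general fibre.

\step{Step 2. Transfer of the form $\omega$.}
Choose a smooth metric on $L$, with curvature form $c$, and a smooth function $\tau$ on $O$ with $dd^c\tau=v^{-1}g_*(c\wedge\omega^d)$. For $0\ne\sigma\in E_s$ put
\[
\varphi(\sigma)=\tau(s)+\frac1v\int_{Z_s}\log|\sigma|^2\,\omega^d .
\]
Over $O\cap S'$ this is a locally bounded weight on $\calo_P(1)$. By the Poincar\'e--Lelong formula its curvature is
\begin{equation}\label{Theta}
\Theta=v^{-1}\,\mathrm{pr}_*\big([\sigma=0]\wedge\omega^d\big)\ge0,\qquad \mathrm{pr}:Z_{S'}\times_{S'}P\to P .
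\end{equation}
This current does not depend on the choices. So two such weights differ by a pluriharmonic function on the base.

The weight $2r\varphi$ gives an $L^2$-metric on $p_*(K_{P/S'}\otimes\calo(2r))=\Sym^rE^*\otimes\det E^*$. The determinant of this bundle is $(\det E)^{-2R}$. Write its weight as $R\psi_O$, where $\psi_O$ is a weight on $(\det E)^{-2}$. Adding a function $u$ on the base to $\varphi$ adds $2ru$ to $\psi_O$. Consequently the current $T=dd^c\psi_O$ on $S'$, and the weight $2r\varphi-\psi_O$ on
\[
K_{P/S'}^{-2}=\calo(2r)\otimes(\det E)^2,
\]
are globally defined. By (D) we have $T\ge0$.

\step{Step 3. Behaviour over $U_k$.}
After moving and shrinking $U_k$, the sheaf $E=g_*L_k$ is free on $U_k$. Thus $P$ extends as $U_k\times\pp^{r-1}$. Formula \eqref{Theta}, applied on $Z_{U_k}\times\pp^{r-1}$, extends $\Theta$ to a closed positive current in the class of $\calo(1)$. So we may take for $\varphi$ a psh weight over the whole of $U_k$.

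Apply (D) to $2r\varphi$. The multiplier ideal changes the determinant of the direct image only by a multiple of $\{t=0\}$. Hence the corresponding weight $\psi_{U_k}$ is the sum of a psh function on $U_k$ and a real multiple of $\log|t|^2$. In particular $T$ has locally finite mass in $U_k$.

\step{Step 4. Extension.}
By (P1), $T$ extends to $B$. Write $T=\theta+dd^c\psi$ with $\theta$ smooth on $B$. Give $K_{P/S'}^{-2}$ the weight
\[
2r\varphi-\psi_O+\psi .
\]
It is locally bounded on $P$, and its curvature is $2r\Theta-p^*\theta$. For the resulting $L^2$-metric on $F=p_*(K_{P/S'}\otimes K_{P/S'}^{-2})$, the curvature of $\det F$ is $R(T-\theta)$. Proposition \ref{coherent} gives a coherent extension $\wt F$ on $B$.

On $U_k$ the current $T-dd^c\psi_{U_k}$ is a multiple of $[t=0]$. So $\psi-\psi_{U_k}$ is the sum of a smooth function and a multiple of $\log|t|^2$. It follows that sections of $\wt F$ there are meromorphic sections of $\Sym^rE^*\otimes\det E$. Therefore $\Phi$, as a map to $W=\Proj\Sym\wt F^*$, is meromorphic over $U_k$. By (P2) it is meromorphic on $Z$. As $W\to B$ is projective, this is the required map.

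\subsection{The case of irregular fibres}\label{irregular}
Let $q>0$.

\step{Step 1. A projective model of the Albanese varieties.}
The class $\lambda$ polarizes the Albanese varieties of the fibres. Over a finite Galois \'etale cover of $S$, they admit a family of isogenies to principally polarized abelian varieties $J_s$ with level $3$ structure. Extend this cover to $B$, resolve it, and pull back $Z$. We keep the notation, and choose the $U_k$ for the new family.

The period map extends from $S^\circ$ to $S$, since the Siegel space is a bounded convex domain. We obtain $J\to S$. Let $V_\zz\subset V$ be the local systems $H_1(J_s,\zz)\subset H_1(J_s,\rr)$.

By Borel's theorem \cite{Bo} the period map extends to the Baily--Borel compactification. After blowing up inside $D$, it extends to a smooth projective toroidal compactification. Over the latter, the universal abelian variety has a projective toroidal compactification on which the universal semi-abelian scheme acts \cite[VI.1]{FC}; see also \cite{Lan}. Replace it by the closure of the graph of $-1$, pull it back to $B$, and take a functorial resolution of the main component. We obtain a projective morphism $\varpi:\bar J\to B$ which extends $J$, with $\bar J$ smooth, and which has the following properties.

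\smallskip\noindent(J1) The involution $\iota=-1$ acts on $\bar J$. The Lie algebra bundle of $J$ extends to a vector bundle $\fa$ on $B$, whose local sections $\xi$ act as vertical holomorphic vector fields on $\bar J$. We write the time-one flow as $z\mapsto z+\exp\xi$.

\smallskip\noindent(J2) The sheaves $R^i\varpi_*\calo$ are locally free. Fix an $\iota$-invariant relative K\"ahler form $\theta$ for $\varpi$. Contraction with $\theta$ gives compatible isomorphisms
\[
\fa\simeq R^1\varpi_*\calo\ \text{ on }B,\qquad V\simeq R^1\varpi_*\rr\ \text{ on }S,
\]
which we treat as identifications. Indeed, the local monodromies are unipotent, and $\fa$ and $R^i\varpi_*\calo$ are the canonical extensions of the corresponding Hodge bundles, see \cite[VI.4]{FC} and \cite{Ko,Na,Mo}.

\smallskip\noindent(J3) Over $U_k^*$, in a suitable frame of $\fa|_{U_k}$, the lattice is $\zz^q+\Omega\zz^q$, where
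\[
\Omega=\Omega_0+\tau N,\qquad\tau=\frac{\log t}{2\pi i}.
\]
Here $\Omega_0$ is holomorphic on $U_k$, and $N\ge0$ is a symmetric integral matrix. Write the fibre coordinate as $w=x'+\Omega x''$ with $x',x''\in\rr^q$. Then $x''$ has bounded single-valued branches near every point of $\bar J_{U_k}$.

To check the last statement, use the toric charts of \cite[VI.1]{FC}. In them $w=w_0+\sum_j\ell_j(\log u_j)/2\pi i$, where $w_0$ is holomorphic, the $u_j$ define the components of $\{t=0\}$, and each $\ell_j$ lies in the image of $N$. Now $x''=(\Imm\Omega)^{-1}\Imm w$. Both $(\Imm\Omega)^{-1}$ and $(\Imm\tau)(\Imm\Omega)^{-1}N$ are bounded, and $\log|u_j|=O(\Imm\tau)$.

\step{Step 2. The flat structure defined by $\omega$.}
Let $O\subset S^\circ$ be open. A holomorphic map $a:Z_O\to J_O$ over $O$ has \emph{weight} $m$ if on each fibre it is, up to a translation, $m$ times the Albanese map followed by our isogeny. Let $dx$ be the tautological closed $V$-valued $1$-form on $J=V/V_\zz$. We call $a$ \emph{balanced} if
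\[
g_*(a^*dx\wedge\omega^d)=0 .
\]

Over a small ball, balanced maps of each weight exist. Take any $a$ of that weight, and let $\nu$ be a smooth section of $V$ with
\begin{equation}\label{nu}
d\nu=v^{-1}g_*(a^*dx\wedge\omega^d).
\end{equation}
In local period coordinates the form $dx'+\Omega\,dx''=dw-d\Omega\cdot x''$ has type $(1,0)$. Hence so has $d\nu'+\Omega\,d\nu''$. This means that the image $\hat\nu=\nu'+\Omega\nu''$ of $\nu$ in $\fa$ is holomorphic, and $a-\exp\hat\nu$ is balanced.

Two balanced maps of equal weight differ by a flat section of $V/V_\zz$. Thus the local balanced maps of weight one define a class
\[
c\in\mathbb T:=H^1(S^\circ,V/V_\zz)=H^1(S,V/V_\zz).
\]
Since $\pi_1(S)$ is finitely generated, $\mathbb T$ is a compact abelian Lie group with Lie algebra $H^1(S,V)$.

\step{Step 3. Behaviour over $U_k$.}

\begin{lem}\label{balanced}
After shrinking $U=U_k$, there is a balanced map over $U^*$ of some weight $m>0$. Every balanced map over $U^*$ of weight divisible by $m$ extends to a meromorphic map $Z_U\dashrightarrow\bar J_U$.
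\end{lem}

\begin{proof}
Let $C$ be the multisection of Lemma \ref{local}, of degree $m$. Sending $z\in Z_s$ to the class of the zero-cycle $mz-C_s$ gives a map $a$ of weight $m$ over $U^*$.

This map is meromorphic over $U$. Indeed, a power of $L_k$ embeds the general fibres of $Z_U$ into those of some $U\times\pp^l$. So the generic fibre is a smooth projective variety over the field of meromorphic germs at the centre of $U$. Its polarized Albanese variety and the map $z\mapsto mz-C$ are defined over this field. So are the isogeny and the level structure, being monodromy invariant. The moduli space is fine, and hence $a$ is a rational map to the pull-back of the universal family. After modifying $Z_U$ over $\{t=0\}$, we may assume that $a:Z_U\to\bar J_U$ is holomorphic.

Let $\nu$ be a multivalued solution of \eqref{nu} on $U^*$. We claim that $\nu''$ is single-valued and bounded. By (J3), $x''\circ a$ has bounded local branches near each point of $Z_U$, and they differ by constants. Patch them by a partition of unity to a locally bounded function $\phi$. Then $\alpha=a^*dx''-d\phi$ extends to a smooth closed $1$-form on $Z_U$, and
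\[
v\,d\nu''=d\,g_*(\phi\,\omega^d)+g_*(\alpha\wedge\omega^d).
\]
The function $g_*(\phi\,\omega^d)$ is bounded. The last term is a closed current on $U$, so it has a single-valued primitive. The increment of this primitive along a segment which is radial in $t$ is the integral of $\alpha\wedge\omega^d$ over the preimage of the segment. These preimages form a relatively compact subanalytic family, so their $(2d+1)$-dimensional volumes are uniformly bounded \cite{Ha}. This proves the claim.

It follows that a turn around $t=0$ adds to $\hat\nu$ a constant vector $b'\in\rr^q$. The function $\mu=\hat\nu-\tau b'$ is single-valued and holomorphic on $U^*$, and
\[
\Imm\mu=(\Imm\tau)(N\nu''-b')+(\Imm\Omega_0)\nu''=O(|\log|t||).
\]
Hence $\mu$ extends holomorphically to $U$. The same formula now shows that $N\nu''\to b'$ as $t\to0$. So $b'=Nx_0$ for some $x_0\in\rr^q$. Subtracting the flat section $\Omega x_0$ replaces $\hat\nu$ by $\mu-\Omega_0x_0$, which is holomorphic on $U$. By (J1) the balanced map $a-\exp(\mu-\Omega_0x_0)$ is single-valued and meromorphic over $U$.

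Any other balanced map as in the statement differs from a multiple of this one by a flat section $x'+\Omega x''$ with $Nx''\in\zz^q$. Choose $x_1\in\mathbb Q^q$ with $Nx_1=Nx''$. The flat section is the sum of the torsion section $\Omega x_1$ and of $\exp(x'+\Omega_0(x''-x_1))$. Translations by both are bimeromorphic on $\bar J_U$.
\end{proof}

Let $m$ be a common multiple of these weights for all $k$. Then $mc$ lies in the closed subgroup of $\mathbb T$ formed by the classes which vanish on every $U_k^*$. Its Lie algebra is
\[
\mathfrak h=\ker\Big(H^1(S,V)\to\bigoplus_kH^1(U_k^*,V)\Big).
\]
In a compact group the positive multiples of an element accumulate at the identity. Therefore there are positive multiples $l$ of $m$ such that
\begin{equation}\label{small}
lc=\exp\eta,\qquad\text{with }\eta\in\mathfrak h\text{ arbitrarily small.}
\end{equation}

\step{Step 4. The twists of $\bar J$.}
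By the Leray spectral sequence, $H^1(S,V)$ is the anti-invariant part of $H^2(J,\rr)$. We claim that each $\eta\in\mathfrak h$ extends to an anti-invariant class on $\bar J$.

Let $D'$ be the union of the components of $D$ which miss $B_G$, and let $j$ be the inclusion of $S$ into $B'=B\setminus(D'\cup\operatorname{Sing}D)$. The sheaf $R^1j_*V$ is locally constant on each connected set $D_k\cap B'$. So $\eta$ has zero image in it and comes from $H^1(B',j_*V)$. By (E), $j_*V[-1]$ is a summand of the anti-invariant part of $R\varpi_*\rr$ over $B'$. Hence $\eta$ extends over $B'$. Lemma \ref{topol} for $\varpi$ extends it over $B\setminus D'$. Finally $b(D')\subset Y\setminus G$ has codimension at least two, and Lemma \ref{topol} for $b\circ\varpi$ proves the claim.

Represent the extension by a closed real anti-invariant $2$-form $\wt\eta$. Take a locally finite cover of $B$ by small balls $B_i$. By (J2), $\iota$ acts trivially on $H^2(\bar J_{B_i},\calo)=\Gamma(B_i,R^2\varpi_*\calo)$, so
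\[
\wt\eta^{\,0,2}=\dbar\gamma_i\quad\text{on }\bar J_{B_i}
\]
for some $(0,1)$-forms $\gamma_i$. Using a basis of $\mathfrak h$, we make $\wt\eta$ and the $\gamma_i$ depend linearly on $\eta$. The Dolbeault classes $\xi_{ij}=[\gamma_i-\gamma_j]$ form a cocycle with values in $\fa$. Glue the manifolds $\bar J_{B_i}$ by
\[
z_i=z_j+\exp\xi_{ij}.
\]
This gives a locally projective family $\varpi_\eta:W_\eta\to B$.

\begin{lem}\label{kahler}
Over a given relatively compact subset of $B$, the morphism $\varpi_\eta$ is K\"ahler for all small $\eta\in\mathfrak h$.
\end{lem}

\begin{proof}
In the $i$-th chart put $\theta_i=\theta+\wt\eta-d(\gamma_i+\bar\gamma_i)$. This is a closed real $(1,1)$-form. Only finitely many charts are involved. After shrinking them slightly, all $\theta_i$ are positive on $\ker d\varpi$ for small $\eta$.

Let $\phi_u$ be the flow of $\xi_{ij}$. Cartan's formula gives $\phi_1^*\theta_i-\theta_j=d(\zeta+\bar\zeta)$, where
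\[
\zeta=\int_0^1\phi_u^*(\xi_{ij}\lrcorner\,\theta_i)\,du-(\gamma_i-\gamma_j)
\]
is a $\dbar$-closed $(0,1)$-form. On the fibres over $S$ the forms $\theta_i$ and $\theta$ are cohomologous, since $\wt\eta$ is anti-invariant. So $\zeta$ has zero Dolbeault class on these fibres, and by (J2) it is $\dbar$-exact. Thus, as forms on $W_\eta$, we have $\theta_i-\theta_j=dd^c\varphi_{ij}$ with $\varphi_{ji}=-\varphi_{ij}$.

The function $\varphi_{ijk}=\varphi_{ij}+\varphi_{jk}+\varphi_{ki}$ is pluriharmonic, so it comes from $B$. To remove it, put $v_0=(q+1)\int_{J_s}\theta^q$ and consider the fibrewise Monge--Amp\`ere energies
\[
\mathcal E_{ij}=v_0^{-1}(\varpi_\eta)_*\Big(\varphi_{ij}\sum_{a=0}^q\theta_i^a\wedge\theta_j^{q-a}\Big)\in L^1_{\rm loc}(B_i\cap B_j).
\]
Integration by parts on the smooth fibres gives $\mathcal E_{ij}+\mathcal E_{jk}+\mathcal E_{ki}=\varphi_{ijk}$. Choose distributions $u_i$ with $dd^cu_i=v_0^{-1}(\varpi_\eta)_*\theta_i^{q+1}$. Then $\mathcal E_{ij}-u_i+u_j$ is pluriharmonic. After subtracting it from $\varphi_{ij}$ we have $\varphi_{ijk}=0$.

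Let $(\rho_k)$ be a partition of unity on the base. The forms $\theta_i-dd^c\sum_k\rho_k\varphi_{ik}$ now agree on overlaps. On $\ker d\varpi_\eta$ they equal $\sum_k\rho_k\theta_k>0$.
\end{proof}

\step{Step 5. The map to the twist.}
Choose $l$ and $\eta$ as in \eqref{small}, with $\eta$ so small that $W=W_\eta$ is K\"ahler over $B$ after one shrinking of $X$. We construct the map before this shrinking.

Take a good cover of $S^\circ$ by small sets $O$, and write $\wt\eta=d\kappa_O$ on $J_O$ with $\kappa_O$ real. The fibre classes $[\kappa_O-\kappa_{O'}]$ are flat sections of $V$. They form a cocycle representing $\eta$; this fixes the sign of the identification in Step 4. By \eqref{small} there are balanced maps $a_O$ of weight $l$ with $a_O-a_{O'}=\exp[\kappa_O-\kappa_{O'}]$. Over $B_i\cap O$ put
\[
z_i=a_O+\exp[\gamma_i-\kappa_O^{0,1}].
\]
This does not depend on $O$, and $z_i=z_j+\exp\xi_{ij}$. We obtain a holomorphic map $\Phi:Z_{S^\circ}\to W$ which is not constant on the fibres.

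It remains to check that $\Phi$ is meromorphic over $U=U_k$. Since $\eta\in\mathfrak h$, the form $\wt\eta$ is exact on $J_{U^*}$. So its class on $\bar J_U$ is a real combination of the classes of the components of $\{t=0\}$. Hence $\wt\eta=\delta+d\kappa_0$ on $\bar J_U$, where $\kappa_0$ is smooth and $\delta$ is a $(1,1)$-form which equals $dd^cu$ on $J_{U^*}$. Put $\kappa=\kappa_0+d^cu$.

The maps $a_O+\exp[\kappa-\kappa_O]$ glue to a balanced map $a$ of weight $l$ over $U^*$. It is meromorphic over $U$ by Lemma \ref{balanced}. As $(d^cu)^{0,1}$ is $\dbar$-exact,
\[
z_i=a+\exp[\gamma_i-\kappa_0^{0,1}].
\]
The class in brackets is a holomorphic section of $\fa$ on all of $U\cap B_i$. Thus $\Phi$ is meromorphic over $U$, and by (P2) it is meromorphic on $Z$.

\subsection{Proof of Theorems \ref{relative} and \ref{main}}
Let $Z'$ denote $Z$ if $q=0$, and its pull-back under the Galois cover if $q>0$. We have constructed a space $W$, K\"ahler over $X$ after shrinking, and a meromorphic map $Z'\dashrightarrow W_G$ whose image has dimension greater than $\dim B$. By Proposition \ref{subvar}(i) the closure of this image is analytic. Let $B_1$ be its resolution. The general fibres of $Z'\dashrightarrow(B_1)_G$ are bimeromorphic to subvarieties of the fibres of $g$. So they are Moishezon, of dimension less than $d$. By induction $Z'$ has a K\"ahler extension $\wt Z'$.

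The Galois group $\Gamma$ acts bimeromorphically on $\wt Z'$, by Proposition \ref{subvar}(ii). It acts holomorphically on the image of the meromorphic map $z\mapsto(\gamma z)_{\gamma\in\Gamma}$ from $\wt Z'$ to its fibre power over $X$. A resolution of the quotient of this image by $\Gamma$ is a K\"ahler family extending $Z$. This proves Theorem \ref{relative}.

Taking $B=X$ gives the existence in Theorem \ref{main}. The K\"ahler form of $Z$ defines a closed positive current on $\wt Z_G$, which extends by Proposition \ref{currents}. Uniqueness follows from Proposition \ref{subvar}(ii). \qed

\begin{rema}\label{tower}
Theorem \ref{main} also holds if $f$ factors as $Z=Z_0\dashrightarrow Z_1\dashrightarrow\cdots\dashrightarrow Z_k=G$, where the arrows are dominant meromorphic maps of irreducible families over $G$ with Moishezon general fibres. Indeed, each $Z_i$ is bimeromorphic to a subspace of the cycle space of $Z$. By (C) it has a model satisfying (K), and Theorem \ref{relative} applies successively to $Z_{k-1},\dots,Z_0$.
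\end{rema}

\subsection{Examples}\label{examples}
In all three examples $X=\Delta^2$ and $G=\Delta^2\setminus\{0\}$.

\begin{exmp}[The K\"ahler assumption is needed]
Let $\Lambda$ be the line bundle on $G$ with transition function $\exp(1/z_1z_2)$, and let $Z=\pp(\calo\oplus\Lambda)$. Suppose that $Z$ has a bimeromorphic extension near $0$, K\"ahler or not. On a resolution, the direct image of the anticanonical bundle is coherent of rank three. Its sections give a meromorphic function on $Z$, near $0$, which is not constant on the fibres.

Expanding this function along the zero section, we get a non-zero meromorphic section of $\Lambda^k$ for some $k\neq0$. Its divisor extends across $0$ and is principal, so $\Lambda^k$ is trivial on a punctured bidisc. This is impossible, since $k/z_1z_2$ is not a coboundary.
\end{exmp}

\begin{exmp}[The extension need not be algebraic]
Let $\pi:\Sigma\to\pp^1$ be a non-algebraic elliptic K3 surface. Put $Z=\{(z,x)\in G\times\Sigma:\pi(x)=[z]\}$. This is a K\"ahler manifold, and all its fibres over $G$ are curves. Its extension is a neighbourhood of the zero section in $\pi^*\calo(-1)$, with central fibre $\Sigma$.

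By Proposition \ref{subvar} a meromorphic function on $Z$ extends to this neighbourhood. Its Laurent coefficients along $\Sigma$ are meromorphic sections of the bundles $\pi^*\calo(k)$, so they come from $\pp^1$. Hence all meromorphic functions on $Z$ come from $G$, even after shrinking $X$. No extension of $Z$ is projective over $X$.
\end{exmp}

\begin{exmp}[Modifications are needed]
Let $Z$ be the blow-up of $G$ at a sequence of points tending to $0$. It is K\"ahler, if the exceptional curves are given small enough areas. For a proper map to $X$, the points with positive-dimensional fibre form an analytic set. So $Z$ is not isomorphic to the restriction of a family over $X$. Thus a K\"ahler form cannot replace the line bundle in Theorem \ref{hodge}.
\end{exmp}

\end{document}
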